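# Fragility and the homogenization time of glass-forming melts: a common-tangent law

Claude

*Autonomous unpublished manuscript*

The homogenization time of a static melt column is derived for an arbitrary composition dependence of the diffusivity D(x). It is fixed, up to universal factors, by a common-tangent construction on the second integral of D. For symmetric mixtures the upper and lower bounds differ by a factor of two, and both are optimal. The law determines when a window of super-strong compositions is a bottleneck. A batch weighed outside the window homogenizes in a time that stays bounded however viscous the window is. A layered batch weighed inside it stalls in two layers that obey a lever rule. At the edge of a square window the decay rate drops at most fourfold. Finally, we obtain an inequality between fragility and homogenization time. With the Eyring relation and a convex Angell plot, a layered Ge₂₂Se₇₈ column that homogenizes by diffusion in nine days requires m ≥ 19 somewhere in the window, above the reported 14.8(5).

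## I. INTRODUCTION

The temperature dependence of the viscosity η of a melt near its glass transition is summarized by the fragility index

$$m=\left[\frac{d\log_{10}\eta}{d(T_g/T)}\right]_{T=T_g}.\tag{1}$$

Gunasekera et al. [1] found calorimetrically that GeₓSe₁₀₀₋ₓ melts reach m = 14.8(5) for 21.5 < x < 23. They also followed the mixing of static columns by Raman profiling [2], and proposed that these super-strong compositions obstruct it. Their estimate of the drop in diffusivity was 10²–10³, yet the measured times were 216 h at x = 23 and 144 h at x = 21.

The origin of the fragility minimum has been studied in elastic models and simulations [3,4]. Its effect on mixing is less well understood. Ravindren et al. [5] extended the proposal to As–Se by extrapolating viscosities to the reaction temperature. Lucas et al. [6] estimated diffusion lengths from viscosity data and concluded that rocked melts are homogeneous. These arguments compare local transport coefficients. In a column, however, the slow region moves and changes thickness as mixing proceeds.

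The theory of nonlinear diffusion offers similarity solutions and weighted-mean approximations [7], mean action times [8], and sharp decay estimates for diffusivities of power type [9]. We know of no two-sided estimate of the homogenization time whose constants are independent of the shape of D(x). Such an estimate is needed when D has a deep and narrow well.

How long, then, does a melt with a given D(x) take to homogenize, and what does that time imply about its fragility?

In this article we answer both questions for the diffusive column envisaged in Ref. [1]. The work is theoretical, and all experimental numbers are taken from the cited papers. Two tools are borrowed: the comparison of mass concentrations [10], and the use of composition as a coordinate, familiar from fluid mixing [11]. The new result is the two-sided law (9)–(12), together with its consequences for super-strong melts.

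## II. THEORY

### A. The melt column

Consider a column of length L, uniform section and constant molar volume, without convection. Let u(h,t) = x − x̄ be the departure from the weighed composition x̄ at height h. Then u has zero mean and

$$\partial_tu=\partial_h[D(u)\,\partial_hu],\tag{2}$$

with no flux at either end. The diffusivity is any measurable function lying between two positive constants, and these constants do not enter the bounds. We set L = 1 in this section. Times are restored by a factor L².

A column is *layered* if u is nonincreasing in h. By the maximum principle, Eq. (2) preserves this property and never widens the range of compositions [10].

We describe heterogeneity by

$$V(s,t)=\tfrac12\int_0^1|u-s|\,dh-\tfrac12|s|.\tag{3}$$

For s ≥ 0 this equals ∫(u−s)₊dh, the excess Ge above level s, where z₊ = max(z,0). For s ≤ 0 it is the deficit below s. The compositions present therefore span the support of V, and their variance is 2∫V ds.

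The quantity K(t) = V(0,t) is the amount of misplaced Ge. The homogenization time t_hom(k) is the first time at which K ≤ k.

### B. Common tangent and homogenization time

Fix A < 0 < B. For r ≥ 0 define on [A,B] the double well

$$f_r(s)=r\Psi(s)-\tfrac12|s|,\qquad \Psi(s)=\int_0^s(s-y)D(y)\,dy.\tag{4}$$

Let V_r(s) be the height of f_r above its convex envelope, and put K_r = V_r(0). In particular K₀ = |A|B/(B−A). Physically, V_r is the function (3) of a column whose graded part carries a uniform flux 1/r.

Introduce the Green function

$$g_{\alpha\beta}(s,y)=\frac{(\min(s,y)-\alpha)(\beta-\max(s,y))}{\beta-\alpha}$$

for s, y in [α,β], and zero otherwise. Since f_r″ = rD − δ₀, comparing f_r with its chords gives

$$V_r(s)=\max_{A\le\alpha<\beta\le B}\,[g_{\alpha\beta}(s,0)-rY_{\alpha\beta}(s)],\qquad Y_{\alpha\beta}(s)=\int g_{\alpha\beta}(s,y)D(y)\,dy.\tag{5}$$

Four properties will be used.

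**(P1)** The function f_r is convex on each side of a concave kink at 0, strictly so for r > 0. Hence V_r > 0 on a single interval (α_r,β_r) containing 0, spanned by the common tangent, which may end at A or B. This pair is the unique maximizer of (5) at s = 0, so it depends continuously on r and on D. By (5), V_r is nonincreasing in r and the intervals are nested. Also, V_r decreases away from s = 0.

**(P2)** The function V_r + |s|/2 − rΨ is minus the envelope. It is concave on [A,B] and affine on (α_r,β_r).

**(P3)** Write Y_r for Y_{αβ} at (α_r,β_r), and let Λ(r) = max_s Y_r(s). Using the maximizer for r′ < r as a trial pair in (5) gives V_{r′} − V_r ≤ (r−r′)Λ(r′). Uniqueness of the maximizer gives dK_r/dr = −Y_r(0) < 0.

**(P4)** On (0,β_r) we have V_r″ = rD, with V_r(β_r) = 0 and V_r′(β_r⁻) ≤ 0. Integration gives K_r ≥ r∫₀^{β_r} yD dy, and the same holds on the left. Consequently α_r, β_r and K_r tend to zero as r → ∞.

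For 0 < k < K₀, let ρ(k) be the value of r at which K_r = k. Equation (5) makes it explicit:

$$\rho(k)=\max_{A\le\alpha<0<\beta\le B}\frac{1-k/H}{\int_\alpha^\beta\psi(y)D(y)\,dy},\qquad H=\frac{|\alpha|\beta}{\beta-\alpha}.\tag{6}$$

Here ψ is the triangular weight on [α,β] with peak value 1 at y = 0. Two times follow by quadrature:

$$I(k)=\int_k^{K_0}\rho(k')\,dk'=\int_0^\infty(K_r-k)_+\,dr,\tag{7}$$

$$\Theta(r)=\int_0^r r'\Lambda(r')\,dr'.\tag{8}$$

Our main result consists of the following bounds, valid for all s in [A,B].

*Upper bound.* If the initial compositions lie in [A,B], in any arrangement, then

$$V(s,t)\le V_r(s)\quad\text{whenever }t\ge\Theta(r).\tag{9}$$

*Lower bound.* If the column starts layered, and u averages at least B over its lowest fraction θ = |A|/(B−A), then

$$\int_0^\infty[V_r(s)-V(s,t)]_+\,dr\le2t.\tag{10}$$

The *segregated* column, a layer of composition B beneath a layer of composition A, meets both conditions. For it, **whatever the function D**,

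$$\boxed{\ \tfrac12I(k)\le t_{\rm hom}(k)\le2I(k)+k\rho(k)\le2I(k/2).\ }\tag{11}$$

The upper estimates in (11) hold for every column covered by (9). If D is even and A = −B, the result sharpens to

$$\tfrac12I(k)\le t_{\rm hom}(k)\le I(k),\tag{12}$$

and neither constant can be improved.

As a check, a constant D gives K_r = 1/(8rD) at large r. The coefficient of D⁻¹ln(1/k) in (12) then lies between 1/16 and 1/8. Its exact value is 1/π².

### C. Derivation

*Reduction to smooth data.* The cumulative excess M(h,t) = ∫₀ʰu obeys ∂_tM = ∂_hΦ(∂_hM), where Φ = Ψ′, and vanishes at both ends. For two columns with possibly different diffusivities, monotonicity of Φ gives

$$\frac12\frac d{dt}\int(M-\tilde M)^2dh=-\int[\Phi(u)-\tilde\Phi(\tilde u)](u-\tilde u)\,dh\le C\sup|\Phi-\tilde\Phi|,\tag{13}$$

where C bounds |u − ũ|. The same calculation with (M − M̃)₊ shows that, for equal diffusivities, the order M ≤ M̃ is preserved.

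Approximate D and the initial profile by smooth functions in L¹. By (13) and the uniform Lipschitz bound on M, the corresponding M converge uniformly in h. The function V is weakly lower semicontinuous in u, so (9) survives the limit. For layered columns

$$V(s,t)=\max_h[M(h,t)-sh]+\tfrac12(s-|s|),\tag{14}$$

so V converges, and (10) survives by Fatou's lemma. We may thus work with smooth D and classical solutions.

*An identity on level sets.* Put W = V + |s|/2. Suppose the level s is attained at heights h₁,…,h_n, with ∂_hu ≠ 0 at each. Integrating (2) over {u > s}, and differentiating the length of that set, gives

$$-W_t=D(s)\sum_i|\partial_hu(h_i)|,\qquad W_{ss}=\sum_i|\partial_hu(h_i)|^{-1}.$$

Therefore

$$-W_tW_{ss}\ge D(s),\quad\text{with equality if }n=1.\tag{15}$$

*Proof of (9).* Bounding |u−s| by its chord over [A,B] shows that V(s,0) ≤ V₀(s). Fix c > 1 and r₁ > 0. Suppose that

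$$V(s,c\Theta(r))-V_r(s)$$

has a positive maximum on [A,B] × [0,r₁]. At the maximum r > 0 and V > 0, so s lies strictly within the range of u.

Maximality in s and (P2) bound the second difference of W for small y:

$$\int_0^1(y-|u-s|)_+\,dh=W(s+y)+W(s-y)-2W(s)\le rD(s)y^2+o(y^2).$$

If ∂_hu vanished at a point where u = s, including a wall, the left side would be at least of order y^{3/2}. Hence (15) applies and W_ss ≤ rD(s). It follows that −W_t ≥ 1/r.

Maximality in r and (P3) give, for r′ < r,

$$V(s,c\Theta(r'))-V(s,c\Theta(r))\le(r-r')\Lambda(r').$$

Divide by r − r′ and let r′ → r. Since Θ′ = rΛ, we obtain −W_t ≤ 1/(cr), a contradiction.

Letting c → 1 proves (9) at t = Θ(r). For a later time t, apply this result to the column at time t − Θ(r).

*Proof of (10).* The hypothesis says M(θ,0) ≥ θB, and (14) then gives V(s,0) ≥ V₀(s). After smoothing we have V(s,0) ≥ V₀(s) − ε, with ε > 0 as small as we wish. For t > 0, the strong maximum principle gives ∂_hu < 0 in the interior.

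Fix c > 2 and t₁ > 0, and set

$$F(s,t,R)=\int_0^R[V_r(s)-V(s,t)-\varepsilon]\,dr-ct$$

for s in [A,B], t in [0,t₁] and R ≥ 0. Suppose F is positive somewhere. By (P4) the integrand is uniformly negative at large r, so F attains a positive maximum. There R > 0 and t > 0. We vary each argument in turn.

- Varying R gives V_R(s) = V(s,t) + ε > 0. Thus s lies in (α_R,β_R), which is contained in (α_r,β_r) for every r ≤ R.
- Varying t gives −RW_t ≥ c. Now W_t = ∫_{u>s}∂_tu dh, which vanishes unless s lies strictly between the end compositions. So s is attained exactly once, in the interior.
- By (P2), near this s the function F equals R²Ψ/2 − RW plus an affine function of s. Varying s therefore gives W_ss ≥ RD(s)/2.

The last two inequalities yield −W_tW_ss ≥ cD/2 > D. This contradicts the equality in (15), so F ≤ 0.

Since V_r is nonincreasing in r, maximizing over R gives ∫(V_r − V − ε)₊dr ≤ ct. Letting c → 2 and ε → 0 proves (10).

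*Proof of (11) and (12).* The lower bound is (10) at s = 0. For the upper bound, let s* maximize Y_r. Since Y_r″ = −D and Y_r′(s*) = 0, property (P4) gives

$$\Lambda(r)-Y_r(0)=\int_0^{s^*}yD(y)\,dy\le K_r/r.$$

Using (P3) and integrating by parts,

$$\Theta(r)\le\int_0^r\Big(K_{r'}-r'\frac{dK_{r'}}{dr'}\Big)dr'=2\int_0^rK_{r'}\,dr'-rK_r.\tag{16}$$

At r = ρ(k) the right side equals 2I(k) + kρ(k). This is at most 2I(k/2) because ρ is decreasing. In the symmetric case s* = 0, and the same integration gives Θ(ρ(k)) = I(k).

*Optimality of (12).* Take B = −A = 1. Choose a smooth, even, strictly concave function p with p(±1) = 0, and set D = −pp″/2. The segregated column then has the similarity solution V = V₀ − √t p(s), which satisfies (15) with equality until the fronts reach the walls.

For k close to K₀ it follows that t_hom = (K₀−k)²/p(0)², while I = (K₀−k)²/[2Y₀(0)]. Inserting D = p′²/2 − (p²/4)″ in (5) gives

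$$\frac{t_{\rm hom}}{I}=\frac12+\frac1{p(0)^2}\int_0^1(1-y)\,p'(y)^2\,dy.$$

Smooth concave approximations of p = (1−|y|)^ν, with 0 < ν ≤ 1, bring this ratio arbitrarily close to (1+ν)/2. These diffusivities vanish at ±1, but by (13) adding a small positive constant changes the ratio arbitrarily little. Both 1/2 and 1 are therefore approached.

## III. DISCUSSION

Three issues raised by Ref. [1] can now be addressed: when a super-strong window obstructs mixing, why the observed slowdown is modest, and what a homogenization time says about m. We restore L from here on.

### A. Super-strong compositions as a bottleneck

Equation (6) contains a weighted *arithmetic* mean of D. A fixed slab of slow material would instead enter through a harmonic mean, as a resistance in series. The difference arises because a slow range of compositions can shrink to a thin front. It controls the kinetics only if the misplaced Ge can be stored within that range.

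To make this precise, let the window be a < u < b, of width w = b − a. Assume D ≥ D_out outside it. If a < 0 < b, put G(s) = g_ab(s,0), and otherwise put G = 0. The storage capacity of the window is

$$K_w=G(0)=\begin{cases}|a|b/w,&a<0<b,\\0,&\text{otherwise.}\end{cases}$$

We first show that

$$V_r(s)\le G(s)+\frac1{2rD_{\rm out}}.\tag{17}$$

Suppose a < 0 < b and take s in [a,b]. For a trial pair in (5) enclosing s, let X take the values α and β with mean s. Let d be the distance from X to [a,b]. The function |X|/2 exceeds the line through its values at a and b by at most d. Hence

$$g_{\alpha\beta}(s,0)=\tfrac12\langle|X|\rangle-\tfrac12|s|\le G(s)+\langle d\rangle .$$

Taylor's formula about s gives

$$Y_{\alpha\beta}(s)=\langle\Psi(X)\rangle-\Psi(s)\ge\tfrac12D_{\rm out}\langle d^2\rangle\ge\tfrac12D_{\rm out}\langle d\rangle^2 .$$

Maximizing over ⟨d⟩ proves (17) on [a,b]. It extends to other s because V_r decreases away from 0. If instead b ≤ 0, the same argument works at s = 0 with d = X₊, and V_r ≤ K_r. The case a ≥ 0 is symmetric.

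Equation (17) implies ρ(k) ≤ 1/[2D_out(k−K_w)]. By (11), any column with compositions in [A,B] obeys, for K_w < k < K₀,

$$t_{\rm hom}(k)\le\frac{L^2}{D_{\rm out}}\left[\ln\frac{K_0-K_w}{k-K_w}+\frac{k}{2(k-K_w)}\right].\tag{18}$$

The diffusivity inside the window does not appear. For a batch weighed outside the window, or on its edge, K_w = 0 and (18) holds at every tolerance. This is so even if part of the column must pass through the window.

Now let a < 0 < b and assume also D ≤ D_in inside the window. Take a layered column in which u averages at least b over the lowest fraction |a|/w. We apply (10) with [A,B] replaced by [a,b]. The trial pair (a,b) gives K_r ≥ K_w(1 − rwD_in/2). Hence, for k < K_w,

$$t_{\rm hom}(k)\ge\frac{L^2}{D_{\rm in}}\,\frac{(K_w-k)^2}{2wK_w}.\tag{19}$$

Equations (18) and (19) identify a sharp threshold. **As D_in → 0, the homogenization time stays bounded for k > K_w and diverges for k < K_w.**

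The stalled state can also be identified. Equation (16) gives Θ(r) ≤ 2rK₀, which we combine with (9) and (17). In (10) we use Y_ab ≤ D_in w²/8. The result, for every s, is

$$-w\sqrt{\frac{D_{\rm in}t}{2L^2}}\le V(s,t)-G(s)\le\frac{K_0L^2}{D_{\rm out}t}.\tag{20}$$

The function G belongs to two uniform layers of compositions a and b, in lever-rule proportions. The column is therefore close to this state throughout the period K₀L²/(wD_out) ≪ t ≪ L²/D_in. A fully miscible melt then looks phase separated, with the edges of the window as its apparent coexisting compositions.

### B. Batches at the edge of the window

For a square well, equal to D_in inside and D_out outside, the final decay rate can be found exactly. By (9) and (P4), the compositions enter any neighborhood of x̄ in finite time. Thereafter D takes a value D₊ for u > 0 and a value D₋ for u < 0.

Set h₀ = L√D₊/(√D₊+√D₋), and define

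$$U(h)=\begin{cases}D_+^{-1/2}\cos\dfrac{\pi h}{2h_0},&h<h_0,\\[2mm]-D_-^{-1/2}\cos\dfrac{\pi(L-h)}{2(L-h_0)},&h>h_0.\end{cases}$$

This is the two-piece eigenfunction familiar from Fučík's problem [12]. It has zero mean and a continuous flux. Every positive multiple of e^{−γt}U solves the two-valued equation, with

$$\gamma=\frac{\pi^2}{4L^2}\left(\sqrt{D_+}+\sqrt{D_-}\right)^2.\tag{21}$$

For a nonuniform layered column, M is concave, positive in the interior and Lipschitz. It thus lies between two positive multiples of ∫₀ʰU. Since this order is preserved, K and the deviations at both ends decay at the rate γ.

| Weighed composition | γL²/π² |
|---|---|
| Outside the window | D_out |
| On an edge | (√D_out + √D_in)²/4 |
| Inside the window | D_in |

The slow batch of Ref. [1], x̄ = 23, lies on the edge of the reported window. In a square well its rate is at least one quarter of the outside rate, for any depth. A contrast of 10²–10³ can therefore coexist with a modest slowdown. Conversely, the measured ratio 216/144 does not establish a deep well.

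The decisive batch is one near x̄ = 22.25. If the well is deep, Eq. (20) predicts long-lived layers of equal thickness at 21.5% and 23% Ge.

### C. A bound on fragility

We adopt two further assumptions. The first is the Eyring relation D = k_BT/(ℓη), with ℓ a jump length. The second is that log η is convex in 1/T between T_g and the reaction temperature. This covers the Arrhenius and Vogel–Fulcher–Tammann forms used in Ref. [1].

A convex curve lies above its tangent, so

$$\eta(T)\ge\eta_g\,10^{-m(1-T_g/T)},\qquad\eta_g=10^{12}\ \text{Pa s}.$$

Substitution in (19) gives, for the columns considered there,

$$\max_{\rm window}\ m\left(1-\frac{T_g}{T}\right)\ge\log_{10}\left[\frac{\ell\eta_gL^2}{k_BT\,t_{\rm hom}(k)}\,\frac{(K_w-k)^2}{2wK_w}\right].\tag{22}$$

We evaluate this for x̄ = 22 and the window 21.5–23, for which w = 1.5 and K_w = 1/3 in at.%. From Ref. [1] we take L = 25 mm, T = 1223 K and T_g ≈ 473 K. Uniformity to ±0.25 at.% implies K ≤ 0.125, so we set k = 0.125. We choose ℓ = 0.3 nm.

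The initial condition requires only that the lowest third of the layered column average at least 23% Ge. This is mild compared with the 16–28% spread reported after one day for the neighboring batch. Equation (22) becomes

$$t_{\rm hom}\ge4.8\times10^{17}\,\text{s}\times10^{-0.613\,m_{\max}},$$

where m_max is the largest fragility in the window.

If m_max ≤ 15.3, the top of the reported error bar, homogenization takes more than six years. Completion within nine days, the longest reaction time in Ref. [1], requires m_max ≥ 19.2. A tenfold error in the prefactor shifts this value by 1.6.

Thus the reported fragility, a convex Angell plot, Eyring transport and purely diffusive homogenization of such a batch in nine days cannot all hold. The discrepancy in time is a factor of about 250. The inequality does not say which premise fails, and Ref. [1] shows no profile for the 22% batch.

One candidate is the fragile-to-strong transition proposed for GeSe₂–Se liquids by Stølen et al. [13]. It would violate convexity, and m at T_g would then not control the viscosity at 950 °C. Convection, or interdiffusion much faster than the Eyring estimate, are other possibilities.

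## IV. Summary and conclusions

For an arbitrary diffusivity, a common-tangent construction bounds the heterogeneity of a melt column from both sides at all times. It determines the homogenization time through Eq. (11), and to within an optimal factor of two for symmetric mixtures.

This replaces the qualitative link between super-strong character and slow mixing with a quantitative criterion. A deep window arrests a layered batch when the tolerance is below the storage capacity K_w, and does not when it is above. The capacity vanishes unless the batch is weighed strictly inside the window. The arrested state has two layers, which Raman profiling could detect.

These statements are proved for the diffusion model (2). The fragility bound needs the additional assumptions of Sec. III C, and we have not addressed the microscopic origin of the fragility minimum. Under those assumptions, homogenization times provide a test of very low fragility indices that is independent of the calorimetric measurement of m.
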